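\documentclass{article}
\usepackage[a4paper, total={6.2in, 9.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{titlesec}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\titleformat{\subsection}[runin]
  {\normalfont\bfseries}{\thesubsection.}{0em}{ }
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\undH}{\underline{\bfH}}
\newcommand{\HTIL}{\widetilde{\underline{\bfH}}}
\newcommand{\Htil}{\widetilde{\mathcal{H}}}
\newcommand{\Pgeq}[1]{\Phi^{\geq #1}}
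\DeclareMathOperator{\kpf}{kpf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}

\title{Pre-canonical bases by specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Libedinsky, Patimo and Plaza proved that, for every root system, the first
pre-canonical basis of the spherical Hecke algebra is the standard basis and
the second is the atomic basis. We give a short proof in which the two
statements are the values at $x=0$ and at $x=q$ of a single series. By a
separate argument we also give short proofs of their explicit decompositions
in type $A$.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Libedinsky, Patimo and
Plaza \cite{LPP}, which identifies the first two pre-canonical bases of the
spherical Hecke algebra. The deeper half of that theorem, the anti-atomic
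formula, is what links these bases to atomic decompositions. We derive both
halves from Kato's formula for spherical Kazhdan--Lusztig polynomials, which is
also the input of the original proof.

\subsection{An example.}
The method can be seen in type $A_1$. Let $\alpha$ be the positive root. Write
$\bfH_\lambda$ and $\undH_\lambda$ for the standard and canonical bases, and
let $\HTIL_\nu$ extend the latter to all weights by the sign rule for Weyl
characters. Fix a dominant weight $\mu=m\alpha/2$, and let $c_k$ be the
coefficient of $\bfH_\mu$ in $\HTIL_\nu-q\HTIL_{\nu-\alpha}$ for
$\nu=\mu-k\alpha$. Then
\[
f_\mu(x):=\sum_{k} c_kx^k=1+x^m\,\frac{q-x}{1-qx}.
\]
The value $f_\mu(0)$ is $1+q$ if $m=0$ and $1$ otherwise. This is the
normalizing factor of the first pre-canonical basis. The second pre-canonical
basis consists here of the elements
\[
\undH_\lambda=\sum_{j\geq 0}q^j
\bigl(\HTIL_{\lambda-j\alpha}-q\HTIL_{\lambda-(j+1)\alpha}\bigr).
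\]
For $\lambda=\mu+h\alpha$ with $h\geq 0$, the coefficient of $\bfH_\mu$ in this
sum is $q^hf_\mu(q)$, and visibly $f_\mu(q)=1$. The same two evaluations work
for every root system.

\subsection{The main theorem.}
Let $\Phi$ be a reduced root system, with positive roots $\Phi^+$, simple roots
$\alpha_1,\dots,\alpha_n$, Weyl group $W_f$, weight lattice $X$ and dominant
weights $X^+$. Put $\bbN=\bbZ_{\geq 0}$ and $Q^+=\sum_j\bbN\alpha_j$, and write
$\mu\leq\lambda$ if $\lambda-\mu\in Q^+$. The roots of height $i$ form the set
$\Phi^i$, and those of height at least $i$ the set $\Pgeq{i}$. For
$I\subset\Phi^+$ put $\Sigma_I=\sum_{\alpha\in I}\alpha$. Finally, let
$\rho=\frac12\Sigma_{\Phi^+}$ and $w\cdot\nu=w(\nu+\rho)-\rho$.

The spherical Hecke algebra $\Htil$ has a standard basis $\{\bfH_\lambda\}$ and
a canonical basis $\{\undH_\lambda\}$ over $\bbZ[q^{\pm 1/2}]$, both indexed by
$X^+$ (see Section~\ref{hecke}). For $\nu\in X$ put
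$\HTIL_\nu=(-1)^{\ell(w)}\undH_{w\cdot\nu}$ if $w\cdot\nu\in X^+$ for some
$w\in W_f$. If there is no such $w$, then a reflection fixes $\nu+\rho$, and we
put $\HTIL_\nu=0$.

\begin{definition}[\cite{LPP}]
For $A\subset\Phi^+$ and $\nu\in X$ let
\[
\bfM^A_\nu:=\sum_{I\subset A}(-q)^{|I|}\,\HTIL_{\nu-\Sigma_I}.
\]
For $\lambda\in X^+$ let
$\pi_\lambda(q):=\sum_{w\in W_f,\,w\lambda=\lambda}q^{\ell(w)}$. The
\emph{pre-canonical bases} are given by
\[
\bfN^1_\lambda:=\pi_\lambda(q)^{-1}\,\bfM^{\Phi^+}_\lambda
\qquad\text{and}\qquad
\bfN^i_\lambda:=\bfM^{\Pgeq{i}}_\lambda\quad (i\geq 2).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{LPP}}]\label{main}
For every $\Phi$ and every $\lambda\in X^+$,
\[
\bfN^1_\lambda=\bfH_\lambda
\qquad\text{and}\qquad
\bfN^2_\lambda=\sum_{\substack{\mu\in X^+\\ \mu\leq\lambda}}
q^{\hgt(\lambda-\mu)}\,\bfN^1_\mu .
\]
\end{theorem}

\begin{remark}
The only earlier proof we know of the second identity is that of
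\cite[\S 3]{LPP}; later work such as \cite{PT,PS,APS} quotes the result from
there. That proof adapts Sch\"utzer's treatment of the case $q=1$ \cite{Sch}.
It fixes $\lambda$ and forms, for each of the two identities, a series indexed
by $\mu$. Each series is expanded in two ways and restricted to the dominant
chamber. The decisive step compares the support of every Weyl group term with
the weight polytope of $\lambda$ \cite[Lemmas 3.4 and 3.6]{LPP}.

We fix $\mu$ instead, and sum over the other weight, dominant or not. The
cancellation of factors that produces our series \eqref{f} also occurs in
\cite{LPP}. But now one series serves for both identities, and neither the
restriction nor the polytope lemmas are needed: in the anti-atomic formula,
every unwanted term contains the factor $q-q$.
\end{remark}

\begin{remark}
The tools are classical. Summing Kostka--Foulkes polynomials over the highest
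weight is an idea found in Gupta \cite{Gup}, and our proof of the first
identity is a form of the usual orthogonality computation for Hall--Littlewood
polynomials (see \cite{Gup,NR}). The specialization that kills all terms but
one of a sum over $W_f$ is the one Macdonald used to factor the Poincar\'e
polynomial \cite{Mac}. What we add is the observation that this specialization
proves the anti-atomic formula.
\end{remark}

\subsection{Decompositions in type $A$.}
Summing over non-dominant weights also shortens the proofs of the two other
theorems announced in \cite{LPP}. Let $\Phi$ be of type $A_n$. Write
$\nu_j=\langle\nu,\alpha_j^\vee\rangle$ for the coordinates of a weight, and
put $\alpha_{jk}=\alpha_j+\dots+\alpha_k$.

\begin{theorem}[{\cite[Theorem 1.4]{LPP}}]\label{upper}
If $n/2+1\leq i\leq n$ and $\lambda\in X^+$, then
\[
\bfN^{i+1}_\lambda=\sum_{\mu\in X^+\cap(\lambda-\bbN\Phi^i)}
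q^{\hgt(\lambda-\mu)/i}\,\bfN^i_\mu .
\]
\end{theorem}

For $n=3,4$, Theorems~\ref{main} and~\ref{upper} give every decomposition
except that of $\bfN^3_\lambda$ in the basis $\bfN^2$. Given $\lambda\in X^+$
and a family $L=(l_{jk})_{1\leq j<k\leq n}$ in $\bbN$, put
\[
\nu^{(0)}=\lambda,\qquad
\nu^{(p)}=\nu^{(p-1)}-\sum_{k-j=p}l_{jk}\alpha_{jk},\qquad
\deg L=\sum_{j<k}(k-j)\,l_{jk}.
\]
Call $L$ \emph{admissible} if every $\nu^{(p)}$ is dominant and, whenever
$l_{jk}\neq 0$, we have $\nu^{(k-j-1)}_h=0$ for all $j<h<k$.

\begin{theorem}[{\cite[Theorem 1.5]{LPP}}]\label{low}
If $n\in\{3,4\}$ and $\lambda\in X^+$, then
\[
\bfN^3_\lambda=\sum_{L\ \mathrm{admissible}}q^{\deg L}\,\bfN^2_{\nu^{(n-1)}}.
\]
\end{theorem}

\begin{remark}
In \cite{LPP} both theorems are proved by computing decompositions in the
opposite direction and inverting them, which in type $A_4$ takes a table of
$31$ cases. We expand geometric series and cancel whole half-lines and
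quadrants of terms. The positivity of all the decompositions in type $A$,
conjectured in \cite{LPP}, has been proved by Plaza and Sagurie \cite{PS}. We
neither use nor reprove it.
\end{remark}

\subsection{Structure of the paper.}
Section~\ref{prelim} states Kato's formula and draws two immediate consequences
from it. Section~\ref{firsttwo} proves Theorem~\ref{main}.
Sections~\ref{secupper} and~\ref{seclow} prove Theorems~\ref{upper}
and~\ref{low}; they play no part in the proof of the main theorem.

\section{The standard and canonical bases}\label{prelim}

\subsection{Weights and inversions.}
We use the following textbook facts \cite[Ch.~VI, \S 1]{Bou}. If $\mu\in X^+$
and $w\in W_f$, then $w\mu\leq\mu$. The set $\Inv(w):=\Phi^+\cap(-w\Phi^+)$ has
$\ell(w)$ elements, and it contains a simple root unless $w=1$. Moreover,
\begin{equation}\label{inv}
w\Phi^+=\bigl(\Phi^+\setminus\Inv(w)\bigr)\sqcup\bigl(-\Inv(w)\bigr),
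\qquad\text{so}\qquad w\rho=\rho-\Sigma_{\Inv(w)}.
\end{equation}

\subsection{Kato's formula.}\label{hecke}
For $\lambda\in X^+$, let $\theta(\lambda)$ be the longest element of the
double coset $W_ft_\lambda W_f$ in the extended affine Weyl group
$W_f\ltimes X$. In the Hecke algebra of this group, normalized as in
\cite[\S 2]{LPP}, $\undH_\lambda$ is the Kazhdan--Lusztig element of
$\theta(\lambda)$, and $\bfH_\lambda$ is the sum of
$q^{(\ell(\theta(\lambda))-\ell(y))/2}\bfH_y$ over all $y$ in the double coset.
Either family is a basis of $\Htil$. We need only the transition matrix between
them. Define $\kpf_q\colon X\to\bbZ[q]$, and $K_{\nu,\mu}$ for $\nu\in X$ and
$\mu\in X^+$, by
\begin{equation}\label{K}
\prod_{\alpha\in\Phi^+}\frac{1}{1-qe^\alpha}=\sum_{\beta\in X}\kpf_q(\beta)e^\beta,
\qquad
K_{\nu,\mu}=\sum_{w\in W_f}(-1)^{\ell(w)}\kpf_q(w^{-1}\cdot\nu-\mu).
\end{equation}

\begin{theorem}[{Kato \cite[Theorem 1.8]{Kato}}]
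For $\lambda\in X^+$ we have
$\undH_\lambda=\sum_{\mu\in X^+}K_{\lambda,\mu}\bfH_\mu$.
\end{theorem}

Replacing $\nu$ by $w\cdot\nu$ multiplies $K_{\nu,\mu}$ by $(-1)^{\ell(w)}$. In
particular $K_{\nu,\mu}=0$ if a reflection fixes $\nu+\rho$. Therefore
\begin{equation}\label{kato}
\HTIL_\nu=\sum_{\mu\in X^+}K_{\nu,\mu}\bfH_\mu\qquad\text{for all }\nu\in X.
\end{equation}
We write $[\bfH_\mu]\,h$ for the coefficient of $\bfH_\mu$ in $h\in\Htil$.

\subsection{Triangularity.}
The next lemma is well known; see \cite[Lemma 5.9]{Kos} and
\cite[Theorem 2.1]{Sch}.

\begin{lemma}\label{tri}
Let $\lambda,\mu\in X^+$ and $A\subset\Phi^+$. If
$[\bfH_\mu]\,\bfM^A_\lambda\neq 0$, then $\mu\leq\lambda$.
\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{kato}, there are $w$ and $I$ with
$\mu\leq w\cdot(\lambda-\Sigma_I)=w\lambda+w(\rho-\Sigma_I)-\rho$. The weight
$\rho-\Sigma_I$ has the form $\frac12\sum_{\alpha\in\Phi^+}\pm\alpha$, hence so
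does its image under $w$. Thus $w(\rho-\Sigma_I)\leq\rho$ and
$\mu\leq w\lambda\leq\lambda$.
\end{proof}

\section{The first two pre-canonical bases}\label{firsttwo}

We work in the ring $\bbZ[X][[q]]$. Put $x_j=e^{-\alpha_j}$. For
$\beta\in Q^+$ write $x^\beta=e^{-\beta}$, a monomial of degree $\hgt(\beta)$
in the $x_j$. For $\mu\in X^+$ consider
\begin{equation}\label{f}
f_\mu(x):=\sum_{w\in W_f}x^{\mu-w\mu}
\prod_{\alpha\in\Inv(w)}\frac{q-x^\alpha}{1-qx^\alpha}
\ \in\ \bbZ[x_1,\dots,x_n][[q]].
\end{equation}
Setting all the $x_j$ equal to $0$, or all equal to $q$, is a ring homomorphism
to $\bbZ[[q]]$. The two values are
\begin{equation}\label{values}
f_\mu(0)=\pi_\mu(q)\qquad\text{and}\qquad f_\mu(q)=1.
\end{equation}
Indeed, at $x=0$ the term of $w$ is $q^{\ell(w)}$ if $w\mu=\mu$, and $0$
otherwise. At $x=q$ the term of each $w\neq 1$ vanishes, because $\Inv(w)$
contains a simple root $\alpha_j$, which contributes the factor $q-x_j$.

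\begin{lemma}\label{gen}
For $\mu\in X^+$ and $A\subset\Phi^+$ we have
\[
\sum_{\nu\in X}\bigl([\bfH_\mu]\,\bfM^A_\nu\bigr)\,e^\nu
=e^\mu f_\mu(x)\prod_{\alpha\in\Phi^+\setminus A}\frac{1}{1-qe^\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{kato}, the left side is
$\prod_{\alpha\in A}(1-qe^\alpha)\sum_\nu K_{\nu,\mu}e^\nu$. So it suffices to
treat $A=\Phi^+$. Since $w^{-1}\cdot\nu-\mu=\beta$ is equivalent to
$\nu=w\cdot\mu+w\beta$, definition \eqref{K} gives
\[
\sum_{\nu\in X}K_{\nu,\mu}e^\nu
=\sum_{w\in W_f}(-1)^{\ell(w)}e^{w\mu+w\rho-\rho}
\prod_{\alpha\in w\Phi^+}\frac{1}{1-qe^{\alpha}}.
\]
Multiply by $\prod_{\alpha\in\Phi^+}(1-qe^\alpha)$. By \eqref{inv}, the term of
$w$ becomes
\[
e^{w\mu}\prod_{\alpha\in\Inv(w)}\frac{-e^{-\alpha}(1-qe^\alpha)}{1-qe^{-\alpha}}
=e^\mu x^{\mu-w\mu}\prod_{\alpha\in\Inv(w)}\frac{q-x^\alpha}{1-qx^\alpha}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
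By Lemma~\ref{tri}, we only have to find the coefficient of $\bfH_\mu$ when
$\mu\leq\lambda$. Write $f_\mu=\sum_{\beta\in Q^+}c_\beta e^{-\beta}$ with
$c_\beta\in\bbZ[[q]]$, and take the coefficient of $e^\lambda$ in
Lemma~\ref{gen}.

For $A=\Phi^+$ the right side is $\sum_{\beta\in Q^+}c_\beta e^{\mu-\beta}$. As
$\mu\leq\lambda$, we have $\mu-\beta=\lambda$ only if $\mu=\lambda$ and
$\beta=0$. By \eqref{values},
\[
\bfM^{\Phi^+}_\lambda=f_\lambda(0)\,\bfH_\lambda=\pi_\lambda(q)\,\bfH_\lambda .
\]
This is the first identity.

For $A=\Pgeq{2}$ the product runs over the simple roots, so the right side is
\[
\sum_{\beta\in Q^+}c_\beta e^{\mu-\beta}\sum_{\gamma\in Q^+}q^{\hgt(\gamma)}e^\gamma .
\]
As $\mu\leq\lambda$, the weight $\gamma=\lambda-\mu+\beta$ lies in $Q^+$ for
\emph{every} $\beta\in Q^+$. By \eqref{values},
\[
[\bfH_\mu]\,\bfN^2_\lambda
=\sum_{\beta\in Q^+}c_\beta\,q^{\hgt(\lambda-\mu+\beta)}
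=q^{\hgt(\lambda-\mu)}f_\mu(q)=q^{\hgt(\lambda-\mu)}.
\]
Since $\bfH_\mu=\bfN^1_\mu$, this is the second identity.
\end{proof}

\section{The upper half in type \texorpdfstring{$A$}{A}}\label{secupper}

From now on $\Phi$ has type $A_n$, with $\alpha_j=\epsilon_j-\epsilon_{j+1}$
and simple reflections $s_j$. Infinite sums are taken coefficientwise in the
canonical basis, with values in $\bbZ[[q]]$. In each of them only finitely many
terms contribute to a given power of $q$, so they may be rearranged freely. The
two elementary rules below are also the starting point of \cite[\S 4]{LPP}.

\begin{lemma}\label{rules}
Let $A\subset\Phi^+$ and $\nu\in X$.
\begin{enumerate}
\item If $\gamma\in A$, then
$\bfM^A_\nu=\bfM^{A\setminus\gamma}_\nu-q\bfM^{A\setminus\gamma}_{\nu-\gamma}$.
Hence $\bfM^{A\setminus\gamma}_\nu=\sum_{t\geq 0}q^t\bfM^A_{\nu-t\gamma}$.
\item If $s_jA=A$, then $\bfM^A_\nu=-\bfM^A_{s_j\cdot\nu}$. If moreover
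$\nu_j=-1$, then $\bfM^A_\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), separate the subsets $I$ that contain $\gamma$ from the others, and
telescope. For (2), use $\HTIL_\eta=-\HTIL_{s_j\cdot\eta}$ together with
$s_j\cdot(\nu-\Sigma_I)=s_j\cdot\nu-\Sigma_{s_jI}$ and
$s_j\cdot\nu=\nu-(\nu_j+1)\alpha_j$.
\end{proof}

Let $i$ and $\lambda$ be as in Theorem~\ref{upper} and put $m=n+1-i$, so that
$1\leq m<i$. The roots of height $i$ are
$\gamma_a=\epsilon_a-\epsilon_{a+i}$ for $1\leq a\leq m$, and
\[
A:=\Pgeq{i}=\{\epsilon_a-\epsilon_{b+i}: 1\leq a\leq b\leq m\}.
\]
For $c\in\bbN^m$ put $\nu(c)=\lambda-\sum_a c_a\gamma_a$ and $c_0=c_{m+1}=0$.
For $j$ in $J:=\{1,\dots,m\}\sqcup\{i,\dots,n\}$ put
\[
(a_j,b_j)=\begin{cases}(j,\ j+1)&\text{if } j\leq m,\\
(j-i+1,\ j-i)&\text{if } j\geq i.\end{cases}
\]

\begin{lemma}\label{walls}
If $j\notin J$, then $\nu(c)_j=\lambda_j$. If $j\in J$, then
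$\nu(c)_j=\lambda_j-c_{a_j}+c_{b_j}$ and $s_j$ preserves
$A\setminus\gamma_{a_j}$.
\end{lemma}

\begin{proof}
In the basis $(\epsilon_p)$ we have
$\lambda-\nu(c)=(c_1,\dots,c_m,0,\dots,0,-c_1,\dots,-c_m)$, with $i-m\geq 1$
zeros in the middle. This gives the coordinates. If $j\leq m$, the roots of
$A\setminus\gamma_{a_j}$ moved by $s_j$ are $\epsilon_j-\epsilon_{b+i}$ and
$\epsilon_{j+1}-\epsilon_{b+i}$ for $j<b\leq m$. If $j\geq i$, they are
$\epsilon_a-\epsilon_j$ and $\epsilon_a-\epsilon_{j+1}$ for $1\leq a\leq j-i$.
In both cases $s_j$ exchanges them in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Put $u(c)=q^{c_1+\dots+c_m}\bfM^A_{\nu(c)}$. By Lemma~\ref{rules}(1),
$\bfN^{i+1}_\lambda=\sum_{c\in\bbN^m}u(c)$. Since the $\gamma_a$ are linearly
independent, the theorem says that the terms with $\nu(c)\notin X^+$ add up to
zero. By inclusion--exclusion and Lemma~\ref{walls}, it suffices to show that,
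for each non-empty $S\subset J$, the sum of $u$ over
\[
C_S=\{c\in\bbN^m: c_{a_j}>c_{b_j}+\lambda_j\text{ for all } j\in S\}
\]
vanishes. We may assume that $C_S$ contains a point $c^*$. Choose
$a\in\{a_j:j\in S\}$ with $c^*_a$ maximal. For every $j\in S$ we have
$c^*_{b_j}<c^*_{a_j}\leq c^*_a$, so $b_j\neq a$. Thus the inequalities defining
$C_S$ bound $c_a$ only from below. Fixing the other coordinates therefore
splits $C_S$ into half-lines
\[
c_a\geq 1+\max\{c_{b_j}+\lambda_j: j\in S,\ a_j=a\}.
\]
At the endpoint $c$ of such a half-line, $\nu(c)_j=-1$ for some $j$ with
$a_j=a$. By Lemma~\ref{rules}(1), the sum of $u$ along the half-line is a power
of $q$ times $\bfM^{A\setminus\gamma_a}_{\nu(c)}$. This is zero by
Lemmas~\ref{walls} and~\ref{rules}(2).
\end{proof}

\section{The remaining decompositions in types
\texorpdfstring{$A_3$ and $A_4$}{A3 and A4}}\label{seclow}

Let $n\in\{3,4\}$, $A=\Pgeq{2}$ and $\gamma_j=\alpha_j+\alpha_{j+1}$. The
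reflection $s_j$ permutes $\Phi^+\setminus\alpha_j$, exchanges
$\alpha_{j\pm1}$ with $\alpha_j+\alpha_{j\pm1}$, and fixes $\alpha_k$ for
$|k-j|>1$. So $s_j$ preserves $A\setminus\{\gamma_{j-1},\gamma_j\}$, where
$\gamma_0$ and $\gamma_n$ are to be omitted. We apply Lemma~\ref{rules}(2) to
these sets throughout. We pass from $\bfN^3$ to $\bfN^2$ by way of the elements
$\bfT_\nu:=\bfM^{A\setminus\gamma_2}_\nu$.

\subsection{From \texorpdfstring{$\bfT$ to $\bfN^2$}{T to N2}.}
For $\nu\in X^+$ define a root $\beta(\nu)=\alpha_{jk}$ as follows. Take $j=1$
if $\nu_2=0$, and $j=2$ otherwise. Take $k=4$ if $n=4$ and $\nu_3=0$, and $k=3$
otherwise.

\begin{lemma}\label{step}
Let $\nu\in X^+$ and $\beta=\beta(\nu)$. Then
$\bfT_\nu=\bfN^2_\nu+q^{\hgt(\beta)-1}\bfT_{\nu-\beta}$, and the last term is
zero if $\nu-\beta\notin X^+$.
\end{lemma}

\begin{proof}
Let $B=A\setminus\{\gamma_1,\gamma_2\}$, which is stable under $s_2$. For
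$\eta\in X$ we have
\[
\bfT_\eta=\bfM^B_\eta-q\bfM^B_{\eta-\gamma_1},\qquad
\bfM^{A\setminus\gamma_1}_\eta=\bfM^B_\eta-q\bfM^B_{\eta-\gamma_2}.
\]
If $\eta_2=0$, both subtracted terms vanish, so
$\bfT_\eta=\bfM^B_\eta=\bfM^{A\setminus\gamma_1}_\eta$. If $\eta_2=-1$, then
$\bfM^B_\eta=0$ and $s_2\cdot(\eta-\gamma_1)=\eta-\alpha_1$, a weight with
second coordinate $0$. It follows that
\[
\bfT_\eta=q\bfT_{\eta-\alpha_1}\ \text{ if }\eta_2=-1,\qquad
\bfT_\eta=0\ \text{ if }(\eta_1,\eta_2)=(-1,0).
\]
For $n=4$, the symmetry of the Dynkin diagram gives
\[
\bfT_\eta=q\bfT_{\eta-\alpha_4}\ \text{ if }\eta_3=-1,\qquad
\bfT_\eta=0\ \text{ if }(\eta_3,\eta_4)=(0,-1).
\]
For $n=3$ we have instead $\bfT_\eta=0$ if $\eta_3=-1$, because $s_3$ preserves
$A\setminus\gamma_2$. Now $\bfT_\nu=\bfN^2_\nu+q\bfT_{\nu-\gamma_2}$, and the
rules on the left turn the last term into $q^{\hgt(\beta)-1}\bfT_{\nu-\beta}$.
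If $\nu-\beta$ is not dominant, then by the definition of $\beta$ it satisfies
one of the three vanishing conditions.
\end{proof}

\subsection{From \texorpdfstring{$\bfN^3$ to $\bfT$}{N3 to T}.}
Let $\lambda\in X^+$ have coordinates $(a,b,c,d)$. For $r,t,z\in\bbN$ put
\[
\nu(r,t,z)=\lambda-r\gamma_1-t\gamma_2-z\gamma_3
=(a-r+t,\ b-r-t+z,\ c+r-t-z,\ d+t-z)
\]
and $\tau=\tau(r,z)=\max(0,r-a,z-d)$. For $n=3$, set $z=d=0$ throughout and
drop the fourth coordinate.

\begin{lemma}\label{cone}
We have $\bfN^3_\lambda=\sum q^{r+\tau+z}\,\bfT_{\nu(r,\tau,z)}$, where the sum
runs over the pairs $(r,z)$ such that $\nu(r,\tau,z)$ is dominant.
\end{lemma}

\begin{proof}
By Lemma~\ref{rules}, $\bfN^3_\lambda$ is the sum of all the
$u(r,t,z):=q^{r+t+z}\bfM^A_{\nu(r,t,z)}$, and $u$ sums to zero over each of the
following sets:
\begin{enumerate}
\item[(i)] a half-line $r>a+t$ with $t,z$ fixed (use $s_1$) and, for $n=4$, a
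half-line $z>d+t$ with $r,t$ fixed (use $s_4$);
\item[(ii)] a quadrant $r\geq r_0$, $t\geq t_0$ with $z$ fixed and
$r_0+t_0=b+z+1$ (use $s_2$).
\end{enumerate}
By (i) we may impose first $r\leq a+t$ and then $z\leq d+t$, that is,
$t\geq\tau$. Hence $\bfN^3_\lambda$ is the sum of all the
\[
U(r,z):=\sum_{t\geq\tau}u(r,t,z)=q^{r+\tau+z}\,\bfT_{\nu(r,\tau,z)}.
\]
Only the second and third coordinates of $\nu(r,\tau,z)$ can be negative. Let
$D_2$ and $D_3$ be the sets of pairs $(r,z)$ where they are. We must show that
$U$ sums to zero over $D_2\cup D_3$.

Fix $z$. The second coordinate $b+z-r-\tau(r,z)$ is non-negative at $r=0$ and
strictly decreasing in $r$. So the slice of $D_2$ at $z$ is $\{r\geq r_0\}$ for
some $r_0\geq 1$, and $t_0:=b+z+1-r_0$ satisfies
\[
\tau(r_0-1,z)\leq t_0\leq\tau(r_0,z).
\]
Hence $r_0\leq a+t_0+1$, and $\tau(r,z)=\max(t_0,r-a)$ for $r\geq r_0$. The
quadrant $r\geq r_0$, $t\geq t_0$ is therefore the disjoint union of the set
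$\{r\geq r_0,\ t\geq\tau\}$ and the half-lines $r>a+t$ with $t\geq t_0$. By (i)
and (ii), $U$ sums to zero over each slice of $D_2$.

If $n=3$, then $\tau\leq r$, so $D_3$ is empty and we are done. Let $n=4$. By
symmetry $U$ also sums to zero over $D_3$, and we may assume that
$b+2d\geq c+2a$. It is now enough to show that
\[
D_2\cap D_3=\{(r,z)\in D_2: z>a+c\},
\]
since the right side is a union of slices of $D_2$. The third coordinate is at
most $a+c-z$, with equality if $\tau=r-a$. This gives the inclusion $\supset$.
Conversely, on $D_2\cap D_3$ the second and third coordinates have sum
$b+c-2\tau<0$, so $\tau>0$. If $\tau=r-a$, then $z>a+c$. If $\tau=z-d$, the
second coordinate is $b+d-r<0$, and so $z\geq d+r-a>b+2d-a\geq a+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
From each dominant weight $\nu(r,\tau,z)$, follow the walk
$\eta\mapsto\eta-\beta(\eta)$ for as long as it stays in $X^+$. The walk is
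finite, since only finitely many dominant weights lie below $\lambda$. To each
weight $\eta$ visited, attach the family $L$ that counts the roots subtracted
from $\lambda$ so far, starting from $(l_{12},l_{23},l_{34})=(r,\tau,z)$. No
family occurs twice. By Lemmas~\ref{step} and~\ref{cone}, $\bfN^3_\lambda$ is
the sum of the corresponding terms $q^{\deg L}\bfN^2_\eta$. It remains to check
that the families obtained are exactly the admissible ones.

Along a walk, a second or third coordinate that is zero stays zero. So the walk
subtracts copies of $\alpha_{23}$, then copies of at most one of $\alpha_{13}$
and $\alpha_{24}$, then copies of $\alpha_{14}$. By the definition of $\beta$,
the families obtained are admissible.

Conversely, let $L$ be admissible and put $r=l_{12}$, $z=l_{34}$. As
$\nu^{(1)}$ is dominant, $l_{23}\geq\tau$ and $\nu(r,\tau,z)$ is dominant. For
$n=4$ we also have $l_{13}l_{24}=0$, because $l_{13}\neq 0$ implies
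$\nu^{(2)}_2=-l_{24}$. Subtract the remaining roots of $L$ from
$\nu(r,\tau,z)$ one at a time, in order of height. All the weights met are
dominant, by convexity. When $\alpha_{jk}$ is subtracted from $\eta$, we have
$\eta_j,\eta_k>0$ because the result is dominant, and $\eta_h=0$ for $j<h<k$ by
admissibility. Thus $\alpha_{jk}=\beta(\eta)$, and $L$ comes from a walk.
\end{proof}

\end{document}
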